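\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[subsubsection]{Definition}
\newtheorem{re}[theor]{Remark}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\unit}{\mathds 1}
\newcommand{\msl}{\mathrm{MSL}}
\newcommand{\mgl}{\mathrm{MGL}}
\newcommand{\mwl}{\mathrm{MWL}}
\newcommand{\msu}{\mathrm{MSU}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\kq}{\mathrm{kq}}
\newcommand{\KQ}{\mathrm{KQ}}
\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\hz}{\mathrm H\mathbb Z}
\newcommand{\gw}{\mathrm{GW}}
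\newcommand{\K}{\mathrm K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}

\title[The unit map of MSL in all degrees]{The unit map of algebraic special linear cobordism in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unit map of the algebraic special linear cobordism spectrum $\msl$ is known to be an isomorphism on the zeroth homotopy module. We study it on all homotopy modules. Over a field $k$ of characteristic not $2$, we prove that the unit maps of $\msl$ and of very effective hermitian K-theory $\kq$ have the same kernel in every bidegree if and only if $\{-1,-1,-1,-1\}=0$ in $\K_4^M(k)$. For such fields we describe all homotopy modules of $\msl$ in terms of $\kq$ and motivic cohomology. The key step is that the same condition is equivalent to the integral degeneration of the slice spectral sequence of $\mgl$.
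\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In classical homotopy theory, the elements of the stable stems that are detected by the special unitary cobordism spectrum $\msu$ are exactly those detected by real K-theory. This follows from the work of Conner and Floyd~\cite{CF} and of Anderson, Brown and Peterson~\cite{ABP}, by which an element of $\pi_*\msu$ is determined by its Chern numbers and its $\mathrm{KO}$-characteristic numbers.

The motivic counterpart of $\msu$ is the spectrum $\msl$ of Panin and Walter~\cite{PW}. Over a field, its homotopy groups form a homotopy module $\pi_n(\msl)_*$ for each $n\geqslant0$. By comparing framed and $\mathrm{SL}$-oriented framed correspondences, Yakerson~\cite{Yak} proved that in characteristic $0$ the unit map $e\colon\unit\to\msl$ is an isomorphism on $\pi_0(-)_*$. Bachmann and Hoyois~\cite[Section~16]{BHo} have this over any base. Away from the characteristic, Zolotarev~\cite{Zol} computed the groups $\pi_{2n,n}\msl$ and proved the Anderson--Brown--Peterson theorem for them. Most recently, Nandy, R\"ondigs and Zolotarev~\cite{NRZ} showed, again away from the characteristic, that the ring map $\msl\to\kq$ to very effective hermitian K-theory is an isomorphism on $\pi_n(-)_*$ for $n\leqslant2$, and they computed $\pi_3(\msl)_*$.

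Thus the unit maps of $\msl$ and $\kq$ have the same kernel for $n\leqslant 2$. Does this hold for all $n$, as in topology? We show that the answer is governed by a single symbol. Write $\rho=\{-1\}\in\K_1^M(k)$.

\begin{theor}[see Theorem~\ref{thm:main}]\label{A}
For a field $k$ with $\chr k\ne2$, the following are equivalent.
\begin{enumerate}
\item $\rho^4=0$ in $\K_4^M(k)$.
\item For all $n,l\in\Z$, the unit maps $\pi_n(\unit)_l(k)\to\pi_n(\msl)_l(k)$ and $\pi_n(\unit)_l(k)\to\pi_n(\kq)_l(k)$ have the same kernel.
\item These kernels agree for $(n,l)=(3,1)$.
\end{enumerate}
\end{theor}

Condition (1) holds whenever $-1$ is a sum of four squares, since then $\rho^3$ is divisible by $2$. So it holds in positive characteristic, and for every extension of a $p$-adic field or of a totally imaginary number field. It fails whenever $-1$ is not a sum of eight squares.

We deduce Theorem~\ref{A} from a description of all homotopy modules of $\msl$. Let $p(q)$ be the partition function, and put
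\[r(q)=\begin{cases}p(q)-p(q-1)-p(\lfloor q/4\rfloor)&\text{for $q$ even,}\\ p(q)-p(q-1)&\text{for $q$ odd.}\end{cases}\]
The first values are $0,0,0,1,1,2,3,4,5$.

\begin{theor}[see Theorem~\ref{thm:modules}]\label{B}
Assume that $\chr k\neq2$ and $\rho^4=0$ in $\K_4^M(k)$. After localizing at $2$, for all $n,l$ there is an exact sequence
\[0\to N_{n,l}\to\pi_n(\msl)_l(k)\to\bigoplus_\alpha\pi_{n-4|\alpha|}(\kq)_{l+4|\alpha|}(k)\to0,\]
where $\alpha$ runs over the partitions with no part equal to $1$. The group $N_{n,l}$ embeds into $\pi_n(\mgl)_l(k)$. It has a finite filtration with quotients $H^{2q+l-n,\,q+l}(k)^{\oplus r(q)}$, $3\leqslant q\leqslant n$.
\end{theor}

There is a simpler statement after inverting $2$. The proof follows the method of~\cite{CF,ABP}, with Zolotarev's description of $\msl/\eta$ as the starting point. To apply this method in all bidegrees we need the following result.

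\begin{theor}[see Theorem~\ref{thm:deg}]\label{C}
For a field $k$ with $\chr k\ne2$, the following are equivalent: $\rho^4=0$ in $\K_4^M(k)$; the slice spectral sequence of $\mgl$ over $k$ degenerates; the motivic spectral sequence for $\K_*(k)$ degenerates, in all weights; the map $\K_n^M(k)\to\K_n(k)$ is injective for all $n$.
\end{theor}

Here the coefficients are integral. Kahn proved the degeneration for K-theory when $k$ contains a separably closed field~\cite{Ka20}, and studied finite coefficients in~\cite{Ka02}. For $\mgl$, Ormsby and \O stv\ae r~\cite{OO} treated low-dimensional fields, and Kylling~\cite{Kyl} treated number fields. Bachmann, Burklund and Xu~\cite{BBX} have $\ell$-complete results for large classes of fields. We start from Kahn's divisibility theorem and use Galois descent over the prime field to concentrate the obstruction at the real places of number fields. We then remove it by a quadratic twist that kills a Selmer group, a device familiar from the work of Mazur and Rubin~\cite{MR}.

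\begin{re}
We do not invert the characteristic. The $(\chr k)$-primary part of our results relies on the recent preprint of Bachmann and Hopkins~\cite{BH26}, which proves the Hopkins--Morel equivalence at the characteristic. Nothing else depends on it. When $\rho^4\ne0$ we do not determine the kernel of $e$ exactly, but we show that the difference between the two kernels is killed by the hyperbolic form (Corollary~\ref{cor:all}).
\end{re}

\subsection*{Notation}
The field $k$ has characteristic different from $2$ and prime field $k_0$. All motivic spectra are taken over $k_0$. Their homotopy groups are evaluated on finite products of fields by continuity, and on $k$ if nothing else is indicated. We write $\pi_n(E)_l=\pi_{n-l,-l}E$. The groups $\pi_{**}E$ are modules over Milnor--Witt K-theory and have finite \'etale transfers $\tr$. Both structures are natural in $E$. We write $\eta$ for the motivic Hopf map and $h$ for the hyperbolic form, and we also write $\rho$ for $[-1]\in\pi_{-1,-1}\unit$.

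The effective covers and slices of $E$ are $f_qE$ and $s_qE$. We put $L_q=\pi_{2q}\MU$. Motivic cohomology is $H^{a,b}(k)$, the generator of $H^{0,1}(k;\Z/2)$ is $\tau$, and integral Bocksteins are denoted by $\beta$. We use the norm residue theorem freely: for $N$ invertible in $k$, the group $H^{a,b}(k;\Z/N)$ equals $H^a_{\text{\'et}}(k,\Z/N(b))$ if $a\leqslant b$, and it vanishes if $a>b$.

\section{Even motivic spectra}

In this section we introduce a class of spectra whose homotopy groups are controlled by motivic cohomology, and we state the degeneration theorem.

\subsection{Main definitions and functoriality}

We work integrally or after localizing at a set of primes.

\begin{df}
An effective spectrum $E$ is \emph{even} if for each $q$ the following two conditions hold:
\begin{itemize}
\item $\pi_n(f_qE)_*$ vanishes on all fields for $n<q$;
\item $s_qE\simeq\Sigma^{2q,q}\hz\otimes E_q$ with $E_q$ finitely generated and free.
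\end{itemize}
An even spectrum is \emph{degenerate} over $k$ if all maps $\pi_{**}f_qE\to\pi_{**}s_qE$ are surjective over $k$.
\end{df}

\subsubsection{}
If $E$ is even, then $\pi_{a,b}E$ has a finite filtration whose quotients are subquotients of the groups
\[H^{2q-a,\,q-b}(k)\otimes E_q,\qquad 0\leqslant q\leqslant a-b.\]
If $E$ is degenerate, the quotients are these groups themselves. In either case $\pi_{a,b}E=0$ for $a<2b$, and $\pi_{2q,q}E=E_q$. Since $[\hz,\hz]=\Z$, a map $g\colon E\to E'$ of even spectra acts on slices by $\hz\otimes g_q$, where $g_q\colon E_q\to E'_q$.

The spectrum $\mgl$ is even with $\mgl_q=L_q$, by~\cite{Hoy,Spi} and, at the characteristic, \cite{BH26}. The effective K-theory spectrum $\kgl$ is even with $\kgl_*=\Z[v_1]$. Evenness and degeneracy pass to retracts, and to sums of shifts $\Sigma^{2n_i,n_i}$ with $0\leqslant n_i\to\infty$.

\begin{lm}\label{lm:even}
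Let $g\colon E\to E'$ be a map of even spectra, with $E$ degenerate over $k$.
\begin{enumerate}
\item If all $g_q$ are surjective, then $E'$ and $\operatorname{fib}g$ are even and degenerate, and the sequence $0\to\pi_{**}\operatorname{fib}g\to\pi_{**}E\to\pi_{**}E'\to0$ is exact.
\item If all $g_q$ are split injective and $E'$ is degenerate, then $\pi_{**}g$ is injective.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The slices of the fiber are given by $\ker g_q$. Its effective covers have the required connectivity, because $\pi_q(f_qE)_*=\K^M_{*+q}\otimes E_q$ surjects onto $\pi_q(f_qE')_*$ over every field. The composite $\pi_{**}f_qE\to\pi_{**}s_qE'$ is surjective, so $E'$ is degenerate. The map $\pi_{**}f_qE\to\pi_{**}f_qE'$ is then surjective on the quotients of a finite filtration, hence surjective. The snake lemma shows that the fiber is degenerate.

(2) The map is injective on filtration quotients.
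\end{proof}

\subsection{Degeneration for $\mgl$}

\begin{theorem}\label{thm:deg}
The following are equivalent.
\begin{enumerate}
\item $\rho^4=0$ in $\K_4^M(k)$.
\item $\mgl$ is degenerate over $k$.
\item $\kgl$ is degenerate over $k$.
\item $\K_n^M(k)\to\K_n(k)$ is injective for all $n$.
\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(3) is Lemma~\ref{lm:even} for $\mgl\to\kgl$. The map in (4) is $\pi_{n,0}f_n\kgl\to\pi_{n,0}\kgl$, so (3)$\Rightarrow$(4). The class $\{-1\}\in\K_1(k)$ is the image of the topological Hopf map, whose fourth power is zero, so (4)$\Rightarrow$(1). We prove (1)$\Rightarrow$(2) in Section~\ref{sec:deg}, independently of Section~\ref{sec:unit}.

\begin{cor}\label{cor:HS}
If $\rho^4=0$, then $\pi_{**}\mgl\to\pi_{**}(\kgl\wedge\mgl)$ is injective.
\end{cor}

\begin{proof}
The target spectrum is a sum of shifts of $\kgl$, so it is even and degenerate. On $\pi_{2*,*}$ the map is the Hurewicz map $\pi_*\MU\to\mathrm{ku}_*\MU$, which is split injective by the Hattori--Stong theorem~\cite{Hat,Sto}. Apply Lemma~\ref{lm:even}(2).
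\end{proof}

\section{The unit map of $\msl$ via hermitian K-theory}\label{sec:unit}

In this section we map $\msl$ to a sum of shifts of $\kq$ and compute the homotopy groups of the fiber. We then prove the main theorem.

\subsection{Recollection on $\msl$}

\subsubsection{}
For any spectrum $Y$ we have the boundary map $\delta\colon Y/\eta\to\Sigma^{2,1}Y$ and the Bockstein $\partial\colon Y/\eta\to\Sigma^{2,1}Y/\eta$. Put $\mwl=\msl/\eta$. By~\cite[Theorem~A and Section~4]{Zol}, the map $\msl\to\mgl$ factors through $\mwl$, and there is a cofiber sequence
\[\mwl\to\mgl\xrightarrow{\Delta}\Sigma^{4,2}\mgl .\]
Here $\Delta$ is the operation with characteristic class $c_1(\det)c_1(\det^\vee)$. Moreover, $(\pi_{2*,*}\mwl,\partial)$ is the Conner--Floyd complex $(W_*,\partial)$, where $W_*=\ker(\Delta\colon L_*\to L_{*-2})$.

In topology $\Delta$ has a right inverse $\Psi$ that is a cohomology operation~\cite{CF,CLP}. The same series in Chern classes defines a motivic operation $\Psi$. Then $\Delta\Psi$ is the identity on $L_*$, hence on slices, hence is an equivalence. So $\mwl$ is a retract of $\mgl$.

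\subsubsection{}\label{sssec:CF}
We use the following classical facts; see~\cite{CF}, \cite[Chapter~X]{Sto} or~\cite{CLP}. The group $W_q$ has rank $p(q)-p(q-2)$, and the homology of $(W_*,\partial)$ is killed by $2$. The subgroup $W_*/2\subset L_*/2$ is a polynomial subring $\Ff_2[x_1,x_3,x_4,\dots]$, with $x_1=[\Pp^1]$ and
\[\partial x_1=0,\qquad\partial x_{2i}=x_{2i-1},\qquad\partial(uv)=u\,\partial v+v\,\partial u+x_1\,\partial u\,\partial v .\]
The Milnor number $s_{2i}(x_{2i})$ is odd if $i$ is not a power of $2$. It follows from the formulas that $\partial$ is $x_1$-linear, and that the homology of $W_*/(2,x_1)$ is $\Ff_2[x_{2i}^2: i\geqslant2]$.

\subsubsection{}\label{sssec:inputs}
There are ring maps $\msl\to\kq\to\kgl$, and the second one identifies $\kq/\eta$ with $\kgl$~\cite{HJNY,ARO}. For $m\geqslant0$ the map $\pi_{8m,4m}\kq\to\pi_{8m,4m}\kgl$ is the rank map $\gw(k)\to\Z$. We need two more results.
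\begin{enumerate}
\item[(a)] The groups $\pi_n(\msl[\eta^{-1}])_0$ and $\pi_n(\kq[\eta^{-1}])_0$ vanish unless $n=4m\geqslant0$. In that case they are free over the Witt ring of $k$, of ranks $p(m)$ and $1$ respectively~\cite{BH20}.
\item[(b)] Away from the characteristic, $\pi_{8m-2,4m-1}\msl\cong\pi_{8m-2}\msu$, and $\gw(k)$ acts on it through the rank~\cite[Theorem~D]{Zol}. This group is torsion free~\cite{CF}. Since $h\eta=0$, it contains no nonzero multiple of $\eta$.
\end{enumerate}

\subsection{Characteristic classes in $\kq$}

Let $\wp$ be the composite ring map
\[L_*\to H_*(\MU;\Ff_2)=\Ff_2[b_1,b_2,\dots]\to\Ff_2[b_2,b_4,\dots],\]
where the last map kills the $b_i$ with $i$ odd. Linear forms on its target correspond to the mod $2$ Chern numbers that are polynomials in the squares $c_i^2$.

\begin{lm}\label{lm:indep}
The elements $\wp(x_{2i})$, $i\geqslant2$, are algebraically independent.
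\end{lm}

\begin{proof}
These elements generate the ring $\wp(W_*)$. By comparing Poincar\'e series, it suffices to find a polynomial subring of $\wp(W_*)$ with one generator in each even degree $\geqslant4$.

Put $z_i=x_{2i}$ if $i$ is not a power of $2$, and $z_i=[\Pp^{2i}]$ for $i=1,2,4,\dots$. All $s_{2i}(z_i)$ are odd, so the $\wp(z_i)$ are polynomial generators of $\Ff_2[b_2,b_4,\dots]$. It remains to show that $\wp(z^2)\in\wp(W_*)$ for every $z\in L_*$.

The class $c_1^2$ is primitive mod $2$. By symmetry of the two factors, every Chern number of $z^2$ that involves $c_1^2$ is even. Hence all Chern numbers of $\Delta(z^2)$ are even, and so are those of $\Psi\Delta(z^2)$. Thus $z^2-\Psi\Delta(z^2)\in W_*$ has the same image under $\wp$ as $z^2$.
\end{proof}

\subsubsection{}
From now on $\alpha$ denotes a partition with all parts $\geqslant2$, possibly empty. There are $p(m)$ such partitions with $|\alpha|\leqslant m$. Put $x_\alpha=\prod_ix_{2\alpha_i}$. By Lemma~\ref{lm:indep} we can choose integral polynomials $P_\alpha$ such that the Chern number $P_\alpha(c_1^2,c_2^2,\dots)$ has degree $4|\alpha|$, is odd on $x_\alpha^2$, and is even on $x_{\alpha'}^2$ for the other $\alpha'$ of the same size.

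Since $\kq$ is $\mathrm{SL}$-oriented, a vector bundle $V$ has classes $\gamma_i(V)\in\kq^{4i,2i}$, namely the Borel classes of the symplectic bundle $V\oplus V^\vee$ (see~\cite{PW}). They do not change when a trivial bundle is added to $V$, and they map to $c_i(V)^2$ in mod $2$ motivic cohomology. By the Milnor exact sequence, the product of $P_\alpha(\gamma_1,\gamma_2,\dots)$ with the Thom class is represented by a map $\Phi_\alpha\colon\msl\to\Sigma^{8|\alpha|,4|\alpha|}\kq$. For $\Phi_\emptyset$ we take the ring map. We obtain
\[\Phi\colon\msl\to\cK=\bigoplus_\alpha\Sigma^{8|\alpha|,4|\alpha|}\kq,\]
where the sum agrees with the product by connectivity. Put $\cU=\cK/\eta$. This is an even spectrum with $\cU_*=\bigoplus_\alpha\Z[v_1]y_\alpha$, where $y_\alpha$ has degree $4|\alpha|$.

\begin{prop}\label{prop:qis}
After localizing at $2$, the chain map $\varphi\colon W_*\to\cU_*$ induced by $\Phi/\eta$ is surjective with acyclic kernel.
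\end{prop}

\begin{proof}
First we show that $\varphi(x_1w)=v_1\varphi(w)$ mod $2$. Since $\mwl$ is a retract of $\mgl$, the map $\Phi/\eta$ extends to $\mgl$. The extension factors as the ring map $\mgl\to\kgl\wedge\mgl$ followed by a $\kgl$-linear map. The ring map sends $x_1$ to $v_1$ mod $2$, which gives the claim.

Next we compute $\bar\varphi\colon W_*/(2,x_1)\to\cU_*/(2,v_1)$. Its $y_\alpha$-component is evaluation of the mod $2$ cohomology class of $\mwl$ obtained from $\Phi_\alpha/\eta$ and $\kgl\to\hz/2$. On $\msl$ this class restricts to $P_\alpha(c_1^2,c_2^2,\dots)$ times the Thom class. So on $\mwl$ the two classes differ by the pullback along $\delta$ of a class of $\msl$. The value of this difference on $w$ is a mod $2$ Chern number of $\partial w$. For $w=x_{\alpha'}^2$ we have $\partial w=x_1(\partial x_{\alpha'})^2$, whose Chern numbers are even. Hence $\bar\varphi(x_\alpha^2)=y_\alpha$ for all $\alpha$.

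Thus $\bar\varphi$ is surjective, and so is $\varphi$ by Nakayama's lemma. Let $\cI_*$ be its kernel. As $\cU_*$ is free over $\Z_{(2)}[v_1]$, we get an exact sequence of complexes
\[0\to\cI_*/(2,x_1)\to W_*/(2,x_1)\xrightarrow{\bar\varphi}\cU_*/(2,v_1)\to0 .\]
The last complex has zero differential for degree reasons. By~\ref{sssec:CF}, $\bar\varphi$ is a quasi-isomorphism, so $\cI_*/(2,x_1)$ is acyclic. Then $x_1$ acts bijectively on the homology of $\cI_*/2$, which is bounded below and therefore zero. The homology of $\cI_*$ is finitely generated in each degree, so it vanishes too.
\end{proof}

\subsection{Homotopy modules of $\msl$}

\begin{theorem}\label{thm:modules}
Assume that $\rho^4=0$ in $\K_4^M(k)$.
\begin{enumerate}
\item After localizing at $2$, the map $\pi_n(\msl)_l\to\pi_n(\cK)_l$ is surjective. Its kernel embeds into $\pi_n(\mgl)_l$ and has a finite filtration with quotients $H^{2q+l-n,\,q+l}(k)^{\oplus r(q)}$, $0\leqslant q\leqslant n$.
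\item After inverting $2$, the group $\pi_n(\msl)_l$ embeds into $\pi_n(\mgl)_l$ and has a finite filtration with quotients $H^{2q+l-n,\,q+l}(k)^{\oplus(p(q)-p(q-1))}$, $0\leqslant q\leqslant n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The field $k$ is not formally real. So its Witt ring is $2$-primary torsion, and the fundamental ideal $I\subset\gw(k)$ is nil. By Theorem~\ref{thm:deg}, the retract $\mwl$ of $\mgl$ is degenerate.

(1) Let $\cF$ be the fiber of $\Phi$ and put $\cI=\cF/\eta$. By Proposition~\ref{prop:qis} and Lemma~\ref{lm:even}, $\cI$ is even and degenerate, and the sequence
\[0\to\pi_{**}\cI\to\pi_{**}\mwl\to\pi_{**}\cU\to0\]
is exact. The associated graded complex of $(\pi_{**}\cI,\partial)$ is $H^{**}(k)\otimes\cI_*$. The complex $\cI_*$ is acyclic, free and bounded below, hence contractible. So $(\pi_{**}\cI,\partial)$ is acyclic, and its group of cycles has associated graded $H^{**}(k)\otimes\ker(\partial|\cI_*)$. Since $\cI_q$ has rank $p(q)-p(q-2)-p(\lfloor q/4\rfloor)=r(q)+r(q-1)$, the cycles in $\cI_q$ have rank $r(q)$.

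Derive the exact couple of $\cF\to\cF/\eta$. Acyclicity shows that $\eta$ acts bijectively on $\eta\cdot\pi_{**}\cF$, so this group is isomorphic to $\pi_{**}\cF[\eta^{-1}]$. We claim that it vanishes.

By~\ref{sssec:inputs}(a), the homotopy groups of $\msl[\eta^{-1}]$ and $\cK[\eta^{-1}]$ are free of the same finite rank over the Witt ring. So it suffices to show that $\Phi$ is surjective on them. Since $\pi_{a,b}\cU=0$ for $a<2b$, the group $\pi_{8m,4m}\cK$ surjects onto its $\eta$-localization. It is therefore enough to show that $\pi_{8m,4m}\Phi$ is surjective.

The $\gw(k)$-module $\pi_{8m,4m}\cK$ is finitely generated and free, and its quotient by $I$ is $\cU_{4m}$. In particular every element of $\cU_{4m}$ is a cycle, so it lifts to a cycle $w\in W_{4m}$ by Proposition~\ref{prop:qis}. Since $\partial w=0$, the class $\delta w\in\pi_{8m-2,4m-1}\msl$ is a multiple of $\eta$. It vanishes by~\ref{sssec:inputs}(b), so $w$ lifts to $\msl$. Thus $\pi_{8m,4m}\Phi$ is surjective modulo $I$, hence surjective by Nakayama's lemma. The claim follows.

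Now $\eta$ acts as zero on $\pi_{**}\cF$, so $\pi_{**}\cF$ is the kernel of $\partial$ on $\pi_{**}\cI$. In particular it embeds into $\pi_{**}\mwl\subset\pi_{**}\mgl$. This embedding factors through $\pi_{**}\msl$. Hence $\pi_{**}\cF\to\pi_{**}\msl$ is injective and $\pi_{**}\Phi$ is surjective.

(2) After inverting $2$ we have $\eta=0$ over $k$, so $\pi_{**}\msl$ is the kernel of $\partial$ on $\pi_{**}\mwl$. The complex $W_*[1/2]$ is contractible, and we conclude as above.
\end{proof}

\subsection{A class that is not detected by $\kq$}

Let $\nu\in\pi_{3,0}\unit$ be the image of a generator of the $2$-primary part $\Z/8$ of the third stable stem. Then $\rho\nu\in\pi_{2,-1}\unit=\pi_3(\unit)_1$.

\begin{prop}\label{prop:nu}
The class $\rho\nu$ maps to zero in $\kq$. If $\rho^4\ne0$ in $\K_4^M(k)$, its image in $\mgl$ is nonzero.
\end{prop}

\begin{proof}
We localize at $2$. The Wood sequence~\cite{RO} over $\Z[1/2]$ gives an exact sequence
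\[\K_4(\Z[\tfrac12])\to\pi_{2,-1}\KQ\to\gw_3(\Z[\tfrac12])\to\K_3(\Z[\tfrac12]).\]
The first group vanishes, and the third stable stem injects into the last group~\cite[Chapter~VI]{Wei}. Since $\gw_3(\Z[1/2])\cong\Z/8$ by~\cite{BK}, the last map is injective. Hence $\rho\nu$ vanishes in $\KQ$ over $\Z[1/2]$, and so over $k$. The very effective covers $\kq\to\KQ$ and $\kgl\to\mathrm{KGL}$ are isomorphisms on $\pi_{n,0}$ for $n\geqslant0$. By the five lemma applied to the Wood sequences, $\pi_{2,-1}\kq\cong\pi_{2,-1}\KQ$. This proves the first statement.

Suppose $\rho^4\ne0$, so that $\chr k=0$. Write $L_*=\Z[a_1,a_2,\dots]$ and consider the even spectrum $B=\mgl/(a_1,a_2)$. Its slices of index at most $3$ are $\hz$ and $\Sigma^{6,3}\hz$. Motivic cohomology of weights $0$ and $1$ vanishes in negative degrees. So for every field of characteristic $0$ we have natural isomorphisms
\[\pi_{3,0}B\cong\K_3^M,\qquad\pi_{2,-1}B\cong\K_4^M,\]
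compatible with multiplication by $\rho$.

The $C_2$-equivariant realization~\cite{HO} takes $B$ to the quotient $\MU_{\mathbb R}/(\bar a_1,\bar a_2)$ of Real bordism. By~\cite{LSWX}, $\nu$ is detected by $a_\sigma^3\bar v_2$ in the slice spectral sequence of $\MU_{\mathbb R}$. In the quotient this class becomes $a_\sigma^3\bar a_3\neq0$. No differential hits it, since the only lower slice is $\mathrm H\underline\Z$ and $\pi_4^{C_2}\mathrm H\underline\Z=0$. Thus $\nu$ is nonzero in $\pi_{3,0}B(\Q)=\K_3^M(\Q)=\{0,\rho^3\}$. Hence $\rho\nu$ maps to $\rho^4\neq0$ in $\pi_{2,-1}B(k)$.
\end{proof}

\subsection{Main theorem and applications}

\begin{theorem}\label{thm:main}
If $\rho^4=0$ in $\K_4^M(k)$, then $\pi_{**}\unit\to\pi_{**}\msl$ and $\pi_{**}\unit\to\pi_{**}\kq$ have the same kernel. If $\rho^4\ne0$, then $\rho\nu\in\pi_3(\unit)_1$ lies in the second kernel but not in the first.
\end{theorem}

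\begin{proof}
The second statement follows from Proposition~\ref{prop:nu}. The ring map $\msl\to\kq$ shows that the first kernel is always contained in the second.

Assume that $\rho^4=0$ and that $x\in\pi_{**}\unit$ vanishes in $\kq$. Then $x$ vanishes in $\kgl$, hence in $\kgl\wedge\mgl$, hence in $\mgl$ by Corollary~\ref{cor:HS}. For $\alpha\ne\emptyset$, the map $\Phi_\alpha\circ e$ lies in $\pi_{-8|\alpha|,-4|\alpha|}\kq=0$. So $x$ vanishes in $\cK$ as well. By Theorem~\ref{thm:modules}, $e_*(x)$ is zero both after localizing at $2$ and after inverting $2$. Therefore $e_*(x)=0$.
\end{proof}

\begin{cor}
Let $k$ be perfect with $\rho^4=0$. For every $n$, the images of $\underline\pi_n(\unit)_*$ in the homotopy modules $\underline\pi_n(\msl)_*$ and $\underline\pi_n(\kq)_*$ over $k$ are isomorphic.
\end{cor}

\begin{proof}
The hypothesis passes to extension fields, and isomorphisms of homotopy modules are detected on fields.
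\end{proof}

\begin{cor}\label{cor:all}
Let $k$ be any field of characteristic not $2$. If $x\in\pi_{**}\unit$ vanishes in $\kq$, then $hx$ vanishes in $\msl$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} over $k(\sqrt{-1})$. If this field is larger than $k$, transfer back to $k$; the trace form is $\langle2,-2\rangle=h$.
\end{proof}

\section{Degeneration of the slice spectral sequence}\label{sec:deg}

In this section we prove the implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:deg}. By the action of $L_*$, it suffices to show that every $x\in H^{a,b}(k)$ lifts to $\mgl$. By continuity we may assume that $k$ is finitely generated. We fix a prime $\ell$ and localize everything at $\ell$. Symbols lift to the sphere, so we may assume that $j=b-a\geqslant1$.

\subsection{The obstruction}

\subsubsection{}\label{sssec:theta}
Put $E=f_1\mgl/f_{j+1}\mgl$, and let $\kappa\colon\hz\to\Sigma E$ be the boundary map. By the connectivity of $f_{j+1}\mgl$, the class $x$ lifts to $\mgl$ if and only if $\kappa(x)=0$.

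Choose $m>1$ prime to $\ell$. The orientation $[m](t)/m$ defines a ring endomorphism $\psi$ of $\mgl$, which acts on $L_r$ and on $s_r\mgl$ by $m^r$. The operator $\prod_{r=1}^j(\psi-m^r)$ is zero on $E$ and is multiplication by a nonzero integer on $\hz$. Hence $M\kappa=0$ for some power $M$ of $\ell$.

So $\kappa$ lifts to a map $\hz\to E/M$. This lift is killed by $N=M^2$, and therefore factors through $\hz/N$. Putting $T=E\otimes\Q/\Z$, we obtain a factorization of $\kappa$ as
\[\hz\to\hz/N\xrightarrow{\theta}T\xrightarrow{\beta}\Sigma E .\]
The operator $\psi$ also splits $E\otimes\Q$ as the sum of its slices.

If $\ell=\chr k$, then $H^{a,b}(k;\Z/N)=0$ by~\cite{GL}, and we are done. From now on $\ell\ne\chr k$. Let $R$ be the field of real algebraic numbers if $\chr k=0$, and $R=\bar k_0$ otherwise. Tensor products of fields are taken over $k_0$. Both $k\otimes R$ and $\bar k=k\otimes\bar k_0$ are finite products of fields.

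The next lemma is due to Kahn~\cite{Ka20}. We recall the argument.

\begin{lm}\label{lm:div}
If a field $K$ contains $\bar k_0$ and $a<b$, then $H^{a,b}(K)$ is $\ell$-divisible.
\end{lm}

\begin{proof}
A class $x$ comes from a smooth variety $X$ over a finite extension of $k_0$. Its image in $H^a_{\text{\'et}}(X_{\bar k_0},\Z_\ell(b))$ is Galois invariant. The weights of this group are at most $2a-2b<0$ by~\cite{Del}, so the image is killed by some $\ell^s$.

The groups $H^{a-1}_{\text{\'et}}(K,\Z/\ell^n(b))$ are generated by symbols. Hence the map
\[\ell^s\colon H^a_{\text{\'et}}(K,\Z/\ell^n(b))\to H^a_{\text{\'et}}(K,\Z/\ell^{n+s}(b))\]
is injective. It follows that $x$ vanishes mod $\ell^n$ for every $n$.
\end{proof}

\begin{lm}\label{lm:real}
Let $x\in H^{a,b}(k)$ with $j=b-a\geqslant1$, and let $N$ be any power of $\ell$. The restriction of $x$ to $k\otimes R$ is zero mod $N$, unless $\chr k=0$, $\ell=2$ and $j$ is even. In that case it equals $\rho\,\zeta\,s$ mod $N$, where $\zeta$ generates $H^{0,j}(R;\Z/N)$ and $s\in\K^M_{a-1}(k\otimes R)$.
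\end{lm}

\begin{proof}
In positive characteristic this is Lemma~\ref{lm:div}. In characteristic $0$, write $x=2Nx'$ over $\bar k$. Then over $k\otimes R$ the class $x-N\tr(x')$ is killed by $2$. This settles the case of odd $\ell$.

For $\ell=2$, this class is the Bockstein of a mod $2$ class $\tau^{j+1}s$ with $s\in \K^M_{a-1}(k\otimes R)$. So $x\equiv\beta(\tau^{j+1})s$ mod $N$. If $j$ is odd, then $\tau^{j+1}$ lifts to $H^0(R,\Z/2N(j+1))$, so $\beta(\tau^{j+1})\equiv0$ mod $N$. If $j$ is even, the group $H^1(R,\Z/N(j+1))$ is generated by $\rho\zeta$.
\end{proof}

\begin{cor}\label{cor:four}
If $\chr k=0$ and $\rho^4=0$ in $\K_4^M(k)$, then $-1$ is a sum of four squares in $k\otimes R$.
\end{cor}

\begin{proof}
We have $\beta(\tau\rho^3)=\rho^4=0$, so $\tau\rho^3$ is the mod $2$ reduction of a class in $H^{3,4}(k)$. By Lemma~\ref{lm:real} with $j=1$, it vanishes over $k\otimes R$. So $\rho^3=0$ in $\K_3^M/2$ of each factor of $k\otimes R$. There the Pfister form $8\langle1\rangle$ is hyperbolic, and $-1$ is a sum of four squares.
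\end{proof}

\subsection{Classes that vanish at the real place}

The following vanishing goes back to Tate; see also~\cite{Ka93}.

\begin{lm}\label{lm:tate}
Let $F$ be finitely generated of transcendence degree $n$ over $\Q$, and not formally real. Then $H^s(F,\Q_\ell/\Z_\ell(i))=0$ for $s,i\geqslant n+2$.
\end{lm}

\begin{proof}
We have $\operatorname{cd}_\ell F\leqslant n+2$, so only $s=n+2$ matters. Corestriction is surjective in this degree, so we may assume that $\mu_{2\ell}\subset F$. Then $F_\infty=F(\mu_{\ell^\infty})$ has Galois group $\Gamma\cong\Z_\ell$ over $F$, and $\operatorname{cd}_\ell F_\infty\leqslant n+1$. Our group is therefore the group of $\Gamma$-coinvariants of
\[\K^M_{n+1}(F_\infty)\otimes\Q_\ell/\Z_\ell(i-n-1).\]
The discrete module $\K^M_{n+1}(F_\infty)$ is a quotient of a sum of modules $\Z[\Gamma/\Gamma']$ with $\Gamma'$ open. The $\Gamma'$-coinvariants of $\Q_\ell/\Z_\ell(i-n-1)$ vanish, because the twist is nonzero.
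\end{proof}

\begin{prop}\label{prop:rel}
If $\xi\in H^{a,b}(k;\Z/N)$ vanishes over $k\otimes R$, then $\theta(\xi)=0$.
\end{prop}

\begin{proof}
A motivic spectrum $Y$ defines a presheaf of spectra on finite \'etale $k_0$-algebras, whose value on $A$ has homotopy groups $\pi_{t,-b}Y(k\otimes A)$, $t\in\Z$. Let $\mathcal H$ and $\mathcal T$ be the \'etale sheafifications of this presheaf for $Y=\hz/N$ and $Y=T$. They have only finitely many nonzero homotopy sheaves. These are the discrete modules $\pi_{t,-b}Y(\bar k)$ over $G=\operatorname{Gal}(\bar k_0/k_0)$.

\begin{step}
\emph{The map $\pi_{-a,-b}T(k)\to\pi_{-a}\mathcal T(k_0)$ is an isomorphism.}

For a slice $Y=\Sigma^{2r,r}\hz\otimes\Q/\Z$, the presheaf is
\[A\mapsto\tau^{\leqslant b+r}R\Gamma_{\text{\'et}}(k\otimes A,\Q_\ell/\Z_\ell(b+r))[2r].\]
Without the truncation this is a sheaf. So the map to the sheafification is an isomorphism on $\pi_t$ for $t\geqslant r-b$, and its source has no lower homotopy. Its fiber is therefore concentrated in degrees $t\leqslant r-b-2$. All slices of $T$ have $r\leqslant j$, so the fiber for $T$ is concentrated in degrees $t\leqslant-a-2$.
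\end{step}

\begin{step}
\emph{The map $\theta$ is zero on homotopy sheaves. Moreover, for $s\geqslant2$ the module $\pi_{s-a}\mathcal T$ is a finite extension of modules $A\otimes\Q_\ell/\Z_\ell(i)$ with $A$ discrete and $i\geqslant2$.}

The motivic cohomology of $\bar k$ with coefficients in $\Z/N$ or $\Q_\ell/\Z_\ell$ is generated by products of symbols with classes in $H^{0,*}$ of $\bar k_0$. The groups $\pi_{0,*}T(\bar k_0)$ vanish, since their slice contributions have cohomological degree $2r>0$. This gives the first claim.

Over $\bar k_0$ the slice spectral sequence of $T$ is concentrated in cohomological degree $0$, so it degenerates. By multiplication with symbols it degenerates over $\bar k$. Hence $\pi_{s-a}\mathcal T$ has a finite filtration with quotients
\[\K^M_{2r+a-s}(\bar k)\otimes L_r\otimes\Q_\ell/\Z_\ell(j-r+s),\qquad1\leqslant r\leqslant j .\]
\end{step}

\begin{step}
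For a sheaf $\mathcal E$, let $\Gamma_c\mathcal E$ be the fiber of $\mathcal E(k_0)\to\mathcal E(R)$. For a torsion $G$-module $D$ put $H^s_c(D)=\pi_{-s}\Gamma_cD$. Clearly $H^s_c(D)=0$ for $s\leqslant0$. \emph{We claim that $H^s_c(A\otimes\Q_\ell/\Z_\ell(i))=0$ for $s,i\geqslant2$.}

In positive characteristic this holds because $\operatorname{cd}G=1$. In characteristic $0$, the map $H^s(\Q,D)\to H^s(R,D)$ is bijective for $s\geqslant3$ and surjective for $s=2$~\cite[I.4.10 and I.4.16]{Mil}. So $H^s_c=0$ for $s\geqslant3$, and $H^2_c$ is right exact. We may therefore assume that $A=\Z[G/G_F]$ for a totally imaginary number field $F$. The module is then induced from $F$, and it has no higher cohomology over $R$. Hence its $H^2_c$ equals $H^2(F,\Q_\ell/\Z_\ell(i))$, which vanishes by Lemma~\ref{lm:tate}.
\end{step}

\begin{step}
Since $H^s_c=0$ for $s\leqslant0$, we have $\pi_{-a}\Gamma_c\mathcal E\cong\pi_{-a}\Gamma_c(\tau_{\geqslant1-a}\mathcal E)$ for $\mathcal E=\mathcal H,\mathcal T$. This gives natural maps
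\[\pi_{-a}\Gamma_c\mathcal E\to H^1_c(\pi_{1-a}\mathcal E).\]
For $\mathcal E=\mathcal T$ this map is injective, by Steps 2 and 3. As $\theta$ is zero on homotopy sheaves, it induces zero on $\pi_{-a}\Gamma_c$. By hypothesis the image of $\xi$ in $\pi_{-a}\mathcal H(k_0)$ lifts to $\pi_{-a}\Gamma_c\mathcal H$. So $\theta(\xi)$ vanishes in $\pi_{-a}\mathcal T(k_0)$, and Step 1 concludes the proof.\qedhere
\end{step}
\end{proof}

\subsection{Signs over number fields}

In this subsection $F$ is a number field with a real place, and $j\geqslant2$ is even. We write $F^\times/2$ for the group of square classes.

\begin{lm}\label{lm:d}
There is a totally positive integer $d\in F$ with the following two properties, where $S$ is the set of primes dividing $2d$.
\begin{enumerate}
\item $d$ is not a square in $F_v$ for any $v\in S$.
\item Suppose $t\in F^\times/2$ has even valuation at all primes outside $S$ and lies in the subgroup $\langle d\rangle$ of $F_v^\times/2$ for all $v\in S$. Then $t\in\langle d\rangle$.
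\end{enumerate}
\end{lm}

\begin{proof}
Let $V\subset F^\times/2$ consist of the $t$ such that $F(\sqrt t)/F$ is unramified at all primes. Let $V'$ consist of the totally positive classes with even valuation at all primes. These finite groups are Selmer groups for $\mu_2$ with dual local conditions. The Greenberg--Wiles formula~\cite[Chapter~VIII, \S7]{NSW} gives
\[|V'|/|V|=2^{[F:\Q]-r_1-r_2}\geqslant1,\]
where $r_1,r_2$ count the real and complex places. So there is a linear map $\lambda=(\lambda_1,\dots,\lambda_m)\colon V+V'\to\Ff_2^m$ that is bijective on $V'$ and injective on $V$.

By Chebotarev's theorem, choose distinct odd primes $\mathfrak p_i$ such that $t\in V+V'$ is a square at $\mathfrak p_i$ if and only if $\lambda_i(t)=0$. By Dirichlet's theorem for ray classes, there are a further odd prime $\mathfrak q$ and a totally positive $d$ such that $(d)=\mathfrak p_1\cdots\mathfrak p_m\mathfrak q$ and $F_v(\sqrt d)$ is the unramified quadratic extension for each $v\mid2$. Then (1) holds.

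Let $t$ be as in (2). Multiplying by $d$ if necessary, assume that $t$ has even valuation at $\mathfrak q$. Let $J$ be the set of $i$ such that $t$ has odd valuation at $\mathfrak p_i$. For $t'\in V'$, the Hilbert symbol $(t,t')_v$ is trivial at all places other than the $\mathfrak p_i$ with $i\in J$. Indeed, at the other primes $t$ is unramified and $t'$ has even valuation, and at the real places $t'$ is positive. Hilbert reciprocity gives $\sum_{i\in J}\lambda_i=0$ on $V'$, so $J=\emptyset$.

Hence $t\in V$. At each $\mathfrak p_i$, the class $t$ lies in $\langle d\rangle$ and has even valuation, so it is a square. Thus $\lambda(t)=0$ and $t$ is trivial.
\end{proof}

\begin{lm}\label{lm:signs}
Let $d$ be as above and put $F'=F(\sqrt{-d})$. For any choice of signs at the real places of $F$, there is $t\in F^\times$ with these signs such that $\tau^{j-1}\{t\}\in H^{1,j}(F';\Z/2)$ is the reduction of an integral class.
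\end{lm}

\begin{proof}
Let $\chi$ be the quadratic character of $F'/F$, and let $G_S$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and $\infty$. Consider the Cartier dual $G_S$-modules
\[\Lambda=\Z_2(j)\otimes\chi,\qquad D=\Q_2/\Z_2(1-j)\otimes\chi .\]

We claim that $H^1(G_S,D)\to\prod_{v\in S}H^1(F_v,D)$ is injective. It is enough to check this on elements killed by $2$. These come from $H^1(G_S,D[2])$, the group of square classes with even valuation outside $S$. Since $1-j$ is odd, Galois acts on $D[4]$ by the quadratic character of $d$. Let $K$ be $F$ or $F_v$ with $v\in S$. As $d$ is not a square in $K$, we have $H^0(K,D)=D[2]$, and the kernel of $H^1(K,D[2])\to H^1(K,D)$ is $\langle d\rangle$. The claim now follows from Lemma~\ref{lm:d}(2).

The Poitou--Tate sequence~\cite[I.4.10]{Mil}, in the limit over $\Lambda/2^n$, reads
\[H^1(G_S,\Lambda)\to\prod_{v\in S}H^1(F_v,\Lambda)\times\prod_{v\text{ real}}H^1(F_v,\Lambda)\to H^1(G_S,D)^\vee .\]
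By the claim and local duality, the product over $S$ alone surjects onto the last group. Hence $H^1(G_S,\Lambda)$ surjects onto the product over the real places.

At a real place, complex conjugation acts on $\Lambda$ by $-1$, so $H^1(F_v,\Lambda)\to H^1(F_v,\Z/2)$ is an isomorphism. We get a class in $H^1(G_S,\Lambda)$ whose reduction $t\in F^\times/2$ has the prescribed signs. Over $F'$ it gives a class in $H^1_{\text{\'et}}(\mathcal O_{F',S},\Z_2(j))$. This group equals $H^{1,j}(F')\otimes\Z_2$ (see~\cite[VI.8]{Wei}), which proves the lemma.
\end{proof}

\begin{prop}\label{prop:four}
Let $K\supset F$ be a field in which $-1$ is a sum of four squares. For every $z\in H^{3,j+2}(F;\Q_2/\Z_2)$, the class $\beta(z)$ vanishes in $H^{4,j+2}(K)$.
\end{prop}

\begin{proof}
Galois cohomology of $F$ in degree $3$ is the sum of the contributions of the real places. So $z$ is killed by $2$, and it is the image of a mod $2$ class $\tau^{j-1}\rho^2\{t\}$. This class depends only on the signs of $t$, so we may choose $t$ as in Lemma~\ref{lm:signs}. Let $u\in H^{1,j}(F')$ lift $\tau^{j-1}\{t\}$.

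Since $-d$ is totally negative, $\rho^2\{-d\}=\rho^3$ in $\K_3^M(F)/2$. This element vanishes over $K$. By the exact sequence in Galois cohomology for the quadratic algebra $K'=K\otimes_FF'$, there is $c\in\K_2^M(K')$ with $\tr(c)\equiv\rho^2$ mod $2$. The integral class $\tr(c\,u)\in H^{3,j+2}(K)$ then reduces to $\tau^{j-1}\rho^2\{t\}$. Hence the Bockstein of the latter is zero.
\end{proof}

\subsection{Vanishing of the obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Assume that $\rho^4=0$ in $\K_4^M(k)$. We must show that $\kappa(x)=\beta\theta(x)$ is zero. By Lemma~\ref{lm:real} and Proposition~\ref{prop:rel}, this holds unless $\chr k=0$, $\ell=2$ and $j$ is even. In that case write $x\equiv\rho\,\zeta\,s$ mod $N$ over $k\otimes R$.

Choose a number field $F\subset R$ such that $\zeta$ is defined over $F$, the class $s$ is defined over $k\otimes F$, and $-1$ is a sum of four squares in $k\otimes F$. The last condition can be met by Corollary~\ref{cor:four}. Choose $\epsilon\in F$ negative under the inclusion $F\subset R$ and positive at the other real places. Put
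\[y=\{\epsilon\}\,\zeta\in H^{1,j+1}(F;\Z/N).\]
The class $y$ restricts to $\rho\zeta$ on the distinguished factor of $F\otimes R$, and to zero on the other factors. By base change for transfers, $x-\tr_{k\otimes F/k}(y\,s)$ vanishes mod $N$ over $k\otimes R$. Proposition~\ref{prop:rel} gives
\[\kappa(x)=\tr_{k\otimes F/k}\big(\beta\theta(y)\cdot\tilde s\big),\]
where $\tilde s$ is a lift of $s$ to Milnor--Witt K-theory. It remains to show that $\beta\theta(y)$ vanishes over each factor of $k\otimes F$.

Each factor contains a field $K=F(z_1,z_2,z_3,z_4)$ with $\sum z_i^2=-1$. This field is not formally real and has transcendence degree at most $3$ over $\Q$. The slice contributions to $\pi_{-1,-j-1}T(K)$ are
\[H^{2r+1}\big(K,\Q_2/\Z_2(j+1+r)\big)\otimes L_r,\qquad1\leqslant r\leqslant j .\]
They vanish for $r\geqslant2$ by Lemma~\ref{lm:tate}. So $\pi_{-1,-j-1}T(K)$ embeds into its first slice contribution $H^{3,j+2}(K;\Q_2/\Z_2)$.

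The image of $\theta(y)$ in this group comes from $F$. By Proposition~\ref{prop:four} its Bockstein is zero, so it lifts to $H^{3,j+2}(K;\Q)$. Since $E\otimes\Q$ is the sum of its slices, it lifts further to $\pi_{-1,-j-1}(E\otimes\Q)(K)$. By the embedding above, this lift maps to $\theta(y)$ itself. Therefore $\beta\theta(y)=0$ over $K$, and $\kappa(x)=0$.
\end{proof}

\end{document}
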